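\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\R}{\mathcal{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\bd}{\mathrm{bd}}
\newcommand{\Int}{\mathrm{int}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\diag}{\mathrm{Diag}}
\newcommand{\lmax}{\lambda_{\max}}
\DeclareMathOperator{\ord}{ord}
\numberwithin{equation}{section}

\begin{document}
\title{An elementary proof of the Chiarellotto--Tsuzuki conjecture over the bounded Robba ring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of S. Ohkubo's theorem, conjectured by B. Chiarellotto and N. Tsuzuki, which compares the log-growth and Frobenius slope filtrations on the solutions of a $(\varphi,\nabla)$-module over the bounded Robba ring. Both inclusions, as well as the rationality and right continuity of the log-growth filtration, come from one estimate for the iterates of a Frobenius equation. The argument works with ordinary Laurent series, and needs neither the extended Robba ring nor the reverse slope filtration.
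\end{abstract}

\tableofcontents

\section*{Introduction}

A $p$-adic differential equation of geometric origin carries a Frobenius structure, and its solutions on an open unit disc can then be filtered in two ways: by Frobenius slopes, and by the logarithmic growth (log-growth) at the boundary, first studied by B. Dwork (\cite{Dw}). Chiarellotto and Tsuzuki conjectured a precise relation between the two filtrations (\cite{CT,CT2}). Ohkubo proved it, and extended it to the bounded Robba ring $\R^{\bd}$ (\cite{Ohk2}). Our purpose is to give a simpler proof of his theorem in its full generality.

Let $K$ be a complete discretely valued field of characteristic $(0,p)$ with a lift of the $q$-power Frobenius. Let $M$ be a $(\varphi,\nabla)$-module over $\R^{\bd}$ with a full space $\Sol(M)$ of solutions in $\R_{\log}=\R[\log t]$, where $\R$ is the Robba ring. The solutions of size $O(s^{-\lambda})$ on the circle $|t|=e^{-s}$, as $s\to0+$, form a subspace $\Sol_\lambda(M)$. As a $\varphi$-module over $K$, the space $\Sol(M)$ also has a slope filtration $S_\bullet(\Sol(M))$. Write $\lmax(M)$ for the largest Frobenius slope of $M$ over the completion $\E$ of $\R^{\bd}$. One calls $M$ \emph{pure of bounded quotient} (PBQ) if its bounded solutions on Dwork's generic disc form a pure $\varphi$-module.

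\begin{theorem}[{Ohkubo, \cite[Theorem 7.6 (ii)]{Ohk2}}]\label{thm:intro}
If $M$ is PBQ, then
\[
\Sol_\lambda(M)=S_{\lambda-\lmax(M)}(\Sol(M))\quad\text{for all }\lambda\in\mathbb{R}.
\]
\end{theorem}

There is no restriction on the residue field or on the Frobenius lift. The original conjecture is the case where $M$ is defined over $K[\![t]\!]_0=\mathcal{O}_K[\![t]\!][1/p]$.

Before \cite{Ohk2}, the inclusion $\supset$ was known for all $M$ (\cite[Theorem 6.17]{CT}, \cite[Proposition 4.18]{Ohk}). The equality was known in rank two (\cite{CT}), at the generic point (\cite{CT2}), and in some other cases, for instance when there are at most two generic slopes (\cite{Ohk}). The rationality and right continuity of $\Sol_\bullet(M)$ are the main result of \cite{Ohk}. None of these results is assumed here. Beyond the formalism needed to state the theorem, we use only the slope theory of $\varphi$-modules over a complete discretely valued field, Dwork's trick, and the Hahn--Banach theorem.

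\subsection*{Structure of the paper}

In \S\ref{sec:Robba}, we decompose Laurent series with respect to a power of Frobenius. In \S\ref{sec:slope}, we recall the slope filtration and use it to choose a basis. In \S\ref{sec:statement}, we state Main Theorem (Theorem \ref{thm:main}), which contains Theorem \ref{thm:intro}. In \S\ref{sec:indep}, we prove a uniform version of linear independence over $\R^{\bd}$. The proof of Main Theorem occupies \S\ref{sec:pf}.

\subsection*{Strategy of proof}

Step 1 (reduction to an injective eigenvector): After enlarging $K$ and passing to a power of $\varphi$, it suffices to find the growth of a solution $f$ which is a Frobenius eigenvector, say of slope $\mu$. We regard $f$ as an injective map on $Q=M/\ker f$. The claim is that its growth is exactly $\nu=\mu+\lmax(Q)$. The PBQ hypothesis serves only to ensure that $\lmax(Q)=\lmax(M)$.

Step 2 (iteration): The values of $f$ on a suitable basis of $Q$ form a row $y$ with $\gamma y=\varphi(y)B$, where $|\gamma|=q^{-\nu}$ and $B$ is integral. Iterating gives
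\[
q^{-N\nu}|y|_{s/q^N}=|\varphi^N(y)B_N|_{s/q^N},\qquad B_N=\varphi^{N-1}(B)\cdots\varphi(B)B.
\]
The right-hand side is bounded in $N$, so the growth is at most $\nu$.

Step 3 (absence of cancellation): Write a column of $B_N$ as $b=\sum_{0\le i<q^N}t^i\varphi^N(b_i)$. Then
\[
\varphi^N(y)\,b=\sum_{0\le i<q^N}t^i\varphi^N(yb_i),
\]
and the terms of this sum are orthogonal. The $b_i$ stay in a bounded set on a fixed annulus, and one of them can be chosen away from zero. If the corresponding products $yb_i$ became arbitrarily small, a limit would give a linear relation among the entries of $y$, which is impossible since $f$ is injective on $Q$. So the growth is at least $\nu$.

Step 1 is taken from \cite{Ohk2}, which contains the only earlier proof that we know. That proof continues by embedding $\R_{\log}$ in a logarithmic version of Kedlaya's extended Robba ring $\tilde{\R}$, a ring of Hahn series. It uses the injectivity of $\tilde{\R}^{\bd}\otimes_{\R^{\bd}}\R\to\tilde{\R}$ (\cite{rel}), the Dieudonn\'e--Manin theorem over the completion of $\tilde{\R}^{\bd}$, and the descent of the reverse filtration (\cite{dJ,Liu}). It quotes the inclusion $\supset$ from \cite{Ohk}. Steps 2 and 3 replace all of this. The equality $\lmax(Q)=\lmax(M)$ is one direction of Ohkubo's Slope criterion (\cite[Proposition 8.1]{Ohk2}). It is proved there by splitting an extension, while here it follows from Step 2 on the generic disc.

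Our tools have precedents. Bounding growth from above by iterating Frobenius is classical (see \cite{CT} and \cite[Chapter 18]{pde}). The maps $b\mapsto b_i$ are the Cartier operators, relatives of Dwork's operator $\psi$ (see \cite[\S5]{Ber} for general Frobenius lifts), and compactness arguments for iterates of $\psi$ are familiar from \cite{Col}. De Jong and Kedlaya also sort exponents into classes when they prove injectivity statements like the one above. Finally, Step 3 is similar in spirit to the theorem of M. Coons that the growth of a regular sequence is given by the joint spectral radius of the matrices attached to a basis (\cite{Coo}). There the Cartier operators act on a finite-dimensional space; Proposition \ref{prop:indep} is our substitute for that finiteness.

\subsection*{Notation and terminology}

\begin{enumerate}
\item[(1)] The field $K$ has integer ring $\mathcal{O}_K$, maximal ideal $\mathfrak{m}_K$ and residue field $k$, and $|p|=p^{-1}$. We fix a power $q>1$ of $p$ and a \emph{Frobenius lift} $\varphi_K$, that is, an isometric endomorphism of $K$ inducing $x\mapsto x^q$ on $k$. It is bijective when $k$ is perfect.
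\item[(2)] The norm of a vector or matrix is the maximum of the norms of its entries. For positive functions of $s$, we write $a(s)\asymp b(s)$ if $a/b$ and $b/a$ are bounded as $s\to0+$.
\item[(3)] A \emph{$\varphi$-module} over a ring with an endomorphism $\varphi$ is a finite free module with a semilinear map $\varphi$ whose matrix is invertible. Bases are written as rows $\mathbf{e}$, and this matrix $A$ is defined by $\varphi(\mathbf{e})=\mathbf{e}A$. Whenever $\varphi$ is replaced by $\varphi^d$, we replace $q$ by $q^d$.
\end{enumerate}

\section{The Robba ring}\label{sec:Robba}

In this section, we extend the Gauss norms to $\R_{\log}$, so that logarithms need no separate treatment later, and we describe the effect of Frobenius on these norms.

\subsection{Norms and log-growth}

For $r>0$, let $\R^r$ be the ring of series $g=\sum_{i\in\mathbb{Z}}a_it^i$ over $K$ such that $|a_i|e^{-si}\to0$ as $i\to\pm\infty$ for every $s\in(0,r]$. Put $|g|_s=\sup_i|a_i|e^{-si}$ and $\R=\bigcup_r\R^r$. The series with bounded coefficients form a field $\R^{\bd}\subset\R$, discretely valued by $|g|_0=\sup_i|a_i|$, with integer ring $\R^{\Int}$, residue field $k((t))$ and completion $\E$. The ring $\R^{\Int,r}=\R^{\Int}\cap\R^r$ is complete for $|\cdot|_r$. A termwise comparison gives
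\begin{equation}\label{eq:convex}
|g|_s\le|g|_0^{1-s/r}|g|_r^{s/r}\qquad(g\in\R^{\bd}\cap\R^r,\ 0<s<r).
\end{equation}
For a vector or matrix $v$ over $\R^{\Int}$, let $\bar v$ be its reduction modulo $\mathfrak{m}_K$, and let $\ord v\in\mathbb{Z}\cup\{\infty\}$ be the least $t$-adic order of an entry of $\bar v$.

\begin{dfn}
Let $\ell=\log t$ be a variable with $d\ell/dt=1/t$. Put $\R^r_{\log}=\R^r[\ell]$ and $\R_{\log}=\R[\ell]$. We extend the multiplicative norms $|\cdot|_s$ by
\[
\Bigl|\sum_jg_j\ell^j\Bigr|_s=\max_j|g_j|_s\,s^{-j}.
\]
For $\lambda\in\mathbb{R}$, put $\Fil_\lambda\R_{\log}=\{g\in\R_{\log};\ |g|_s=O(s^{-\lambda})\text{ as }s\to0+\}$.
\end{dfn}

Thus $\sum g_j\ell^j$ lies in $\Fil_\lambda\R_{\log}$ if and only if $|g_j|_s=O(s^{-(\lambda-j)})$ for all $j$. This forces $g_j=0$ for $j>\lambda$, so our filtration is the one in \cite[\S2.3]{Ohk2}. For $\lambda\ge0$ and a power series $g=\sum_{i\ge0}a_it^i\in\R$, the condition is Dwork's $|a_i|=O(i^\lambda)$, because $|a_i|\le e|g|_{1/i}$ and $\sup_{i\ge1}i^\lambda e^{-si}=O(s^{-\lambda})$.

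\subsection{Frobenius decomposition}

Fix any $w\in\mathfrak{m}_K\R^{\Int}$ and put $u=\log(1+w)\in\R^{\bd}$. The associated Frobenius lift $\varphi$ on $\R_{\log}$ acts by $\varphi_K$ on coefficients and by the substitutions
\[
\varphi(t)=t^q(1+w),\qquad\varphi(\ell)=q\ell+u.
\]
It preserves $\R^{\Int}$, induces the $q$-th power map on $k((t))$, and extends from $\R^{\bd}$ to $\E$. Its powers are again of this form.

\begin{lem}\label{lem:dec}
Assume that $k$ is perfect. There is $r_0>0$ such that the following hold for all $r\in(0,r_0]$ and $N\ge0$.
\begin{enumerate}
\item[(i)] If $g_i\in\R^r_{\log}$ for $0\le i<q^N$, then $h=\sum_it^i\varphi^N(g_i)$ lies in $\R^{r/q^N}_{\log}$, and
\[
|h|_{r/q^N}=\max_ie^{-ir/q^N}|g_i|_r.
\]
In particular, $|\varphi^N(g)|_{r/q^N}=|g|_r$ for $g\in\R^r_{\log}$.
\item[(ii)] Every $h\in\R^{\Int,r/q^N}$ is such a sum, with all $g_i\in\R^{\Int,r}$.
\end{enumerate}
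\end{lem}

\begin{proof}
Let $\sigma$ be the lift with $\sigma(t)=t^q$ and $\sigma(\ell)=q\ell$. Since $|q\ell|_{r/q}=1/r=|\ell|_r$, we have $|\sigma(g)|_{r/q}=|g|_r$. As $\varphi_K$ is bijective, sorting the exponents of $t$ modulo $q^N$ writes each element of $\R^{r/q^N}_{\log}$ uniquely as $\sum_it^i\sigma^N(g_i)$ with $g_i\in\R^r_{\log}$. It also proves (i) and (ii) for $\sigma$.

We treat $\varphi$ as a perturbation of $\sigma$. By (\ref{eq:convex}), and since $|q\ell|_s\to\infty$ as $s\to0+$, there are $\theta<1$ and $r_0>0$ such that $w,u\in\R^{r_0}$, $|w|_s\le\theta$ and $|u|_s\le\theta|q\ell|_s$ for $s\le r_0$. For such $s$, and for $i\in\mathbb{Z}$ and $j\ge0$, we get
\[
|(1+w)^i-1|_s\le\theta,\qquad|(q\ell+u)^j-(q\ell)^j|_s\le\theta|q\ell|_s^j.
\]
Hence $|\varphi(g)-\sigma(g)|_{s/q}\le\theta|g|_s$ for every monomial $g=at^i\ell^j$. By summation, $\varphi$ maps $\R^r_{\log}$ into $\R^{r/q}_{\log}$, and the same inequality holds for $g\in\R^r_{\log}$ and $s\le r$. Induction, using $\varphi^{N+1}-\sigma^{N+1}=(\varphi-\sigma)\varphi^N+\sigma(\varphi^N-\sigma^N)$, then gives
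\[
|\varphi^N(g)-\sigma^N(g)|_{r/q^N}\le\theta|g|_r.
\]
So the additive endomorphism $T:\sum_it^i\sigma^N(g_i)\mapsto\sum_it^i\varphi^N(g_i)$ of $\R^{r/q^N}_{\log}$ satisfies $|h-Th|_{r/q^N}\le\theta|h|_{r/q^N}$. It is therefore an isometry, which proves (i). It preserves the complete ring $\R^{\Int,r/q^N}$, and has the inverse $\sum_{m\ge0}(1-T)^m$ there, which proves (ii).
\end{proof}

\section{Frobenius slope filtration}\label{sec:slope}

In this section, we recall the classical facts on slopes and choose a convenient Frobenius matrix.

Let $F$ be a complete discretely valued field of characteristic $(0,p)$ with a Frobenius lift, such as $K$ or $\E$, and let $D$ be a $\varphi$-module over $F$. It is \emph{pure of slope} $\mu\in\mathbb{Q}$ if, for some $d\ge1$ with $d\mu\in\mathbb{Z}$, the matrix of $\varphi^d$ in some basis lies in $q^{d\mu}\GL_n(\mathcal{O}_F)$. The same then holds for every multiple of $d$. A \emph{$d$-eigenvector of slope} $\mu$ is a non-zero $v\in D$ with $\varphi^d(v)=cv$, where $c\in F$ and $|c|=q^{-d\mu}$. We use the following (\cite[\S14.4 and Theorem 14.6.3]{pde}, \cite[\S2]{CT}).
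\begin{enumerate}
\item[(S1)] There is a unique filtration $0=D_0\subsetneq\dots\subsetneq D_m=D$ by $\varphi$-submodules whose graded pieces are pure of slopes $\mu_1<\dots<\mu_m$. We write $S_\mu(D)$ for the largest $D_i$ all of whose slopes are at most $\mu$.
\item[(S2)] The functor $S_\mu$ is exact, commutes with isometric extensions of $(F,\varphi)$, and is unchanged when $\varphi$ is replaced by a power. In particular, an eigenvector lies in $S_\mu(D)$ if and only if its slope is at most $\mu$. The slopes of the dual $D^\vee$ are the $-\mu_i$.
\item[(S3)] (Dieudonn\'e--Manin) If the residue field of $F$ is algebraically closed, then $D$ has a basis of $d$-eigenvectors for some $d$.
\end{enumerate}
For $D\neq0$, put $\lmax(D)=\mu_m$. For a non-zero $\varphi$-module $M$ over $\R^{\bd}$, put $\lmax(M)=\lmax(M_\E)$, where $M_\E=M\otimes_{\R^{\bd}}\E$.

\begin{lem}\label{lem:basis}
Let $M\ne0$ be a $\varphi$-module over $\R^{\bd}$. After replacing $\varphi$ by a power, $q^{\lmax(M)}$ is an integral power of $p$, and $M$ has a basis whose Frobenius matrix $A$ has the following property. The matrix $B=q^{\lmax(M)}A^{-1}$ has entries in $\R^{\Int}$, and
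\[
B_N=\varphi^{N-1}(B)\cdots\varphi(B)B\quad\text{satisfies}\quad\ord B_N\le0\quad\text{for all }N\ge1.
\]
\end{lem}

\begin{proof}
We first work in $M_\E$. By (S1), after passing to a power of $\varphi$, there is a basis in which $B$ is block upper triangular, with $i$-th diagonal block in $q^{\mu_m-\mu_i}\GL_{n_i}(\mathcal{O}_\E)$. Changing the basis by a matrix $P$ replaces $B$ by $\varphi(P)^{-1}BP$. We make three such changes.

First multiply the $i$-th group of basis vectors by $p^{ai}$. This multiplies the $(i,j)$ block by $p^{a(j-i)}$. For large $a$, the matrix $B$ becomes integral, with $\bar B=\diag(0,U)$ for an invertible matrix $U$ over $k((t))$ of size $n_m\ge1$. Next multiply the whole basis by $t^b$. This multiplies $\bar B$ by $t^{-b(q-1)}$, so for large $b$ the $t$-adic order of $\det U$ is at most $0$. Finally, since $M$ is dense in $M_\E$, some $P\equiv1\bmod\mathfrak{m}_K$ moves the basis into $M$. This does not change $\bar B$.

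The last diagonal block of $\bar B_N$ now has determinant $(\det U)^{1+q+\dots+q^{N-1}}$, whose order is at most $0$. So its entries cannot all lie in $tk[\![t]\!]$.
\end{proof}

\section{Chiarellotto--Tsuzuki conjecture and Main Theorem}\label{sec:statement}

In this section, we recall the objects that enter the conjecture (\cite{CT,CT2,Ohk}), state the theorem, and check that $K$ may be enlarged.

\subsection{Solutions and the PBQ condition}

A \emph{$(\varphi,\nabla)$-module} over $\R^{\bd}$, $\E$ or $K[\![t]\!]_0$ is a $\varphi$-module $M$ with a connection $\nabla:M\to M\,dt$ commuting with $\varphi$, where $\varphi(dt)=d\varphi(t)$. In the last case, we assume $\varphi(t)\in K[\![t]\!]_0$.

Let $M$ have rank $n$ over $\R^{\bd}$. The horizontal $\R^{\bd}$-linear maps $f:M\to\R_{\log}$ form a $K$-vector space $\Sol(M)$, of dimension at most $n$ by the usual Wronskian argument. If the dimension is $n$, then $M$ is called \emph{solvable} in $\R_{\log}$. In that case $\Sol(M)$ is a $\varphi$-module over $K$ by the rule $\varphi(f)\circ\varphi=\varphi\circ f$. Put
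\[
\Sol_\lambda(M)=\{f\in\Sol(M);\ f(M)\subset\Fil_\lambda\R_{\log}\}.
\]
For any linear map $f:M\to\R_{\log}$ and a basis $\mathbf{e}$, put $|f|_s=|f(\mathbf{e})|_s$. By (\ref{eq:convex}), this is independent of $\mathbf{e}$ up to $\asymp$, and $f(M)\subset\Fil_\lambda\R_{\log}$ if and only if $|f|_s=O(s^{-\lambda})$.

Modules over $K[\![t]\!]_0$ are a special case. By Dwork's trick (\cite[Corollary 17.2.2]{pde}), such a module $M$ has a basis of horizontal sections over $K\{t\}=K[\![t]\!]\cap\R$. Hence $M\otimes\R^{\bd}$ is solvable, and its solutions are the power series solutions of $M$. We define $\Sol(M)$, $\Sol_\lambda(M)$ and $\lmax(M)$ by means of $M\otimes\R^{\bd}$. The same applies to connections with a logarithmic pole, with $K\{t\}[\ell]$ in place of $K\{t\}$ (\cite[Corollary 17.2.4]{pde}).

The generic disc is given by the Taylor map
\[
\tau:\E\to\E[\![z]\!]_0,\qquad g\mapsto\sum_{i\ge0}\frac{1}{i!}\frac{d^ig}{dt^i}z^i.
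\]
It is an isometry for the Gauss norms. It commutes with $\varphi$ if we give $\E[\![z]\!]_0$ the Frobenius lift $\varphi(z)=\tau(\varphi(t))-\varphi(t)$. A non-zero $(\varphi,\nabla)$-module $D$ over $\E$ thus gives a $(\varphi,\nabla)$-module $\tau^*D$ over $\E[\![z]\!]_0$, to which the previous paragraph applies with $(\E,z)$ in place of $(K,t)$. We have
\begin{equation}\label{eq:generic}
\lmax(\tau^*D)=\lmax(D),\qquad\Sol(\tau^*D)\cong D^\vee\ \text{ as $\varphi$-modules over $\E$}.
\end{equation}
The equality follows from (S2). The isomorphism is evaluation at $z=0$, which commutes with $\varphi$ because $z$ divides $\varphi(z)$.

\begin{dfn}[{\cite[Definition 5.1]{CT2}}]
A $(\varphi,\nabla)$-module $M$ over $\R^{\bd}$ is \emph{PBQ} if the $\varphi$-module $\Sol_0(\tau^*M_\E)$ over $\E$ is pure.
\end{dfn}

The definition is often phrased as the purity of the bounded quotient $M_\E/M_\E^0$, the quotient whose solutions on the generic disc are exactly $\Sol_0(\tau^*M_\E)$. The two forms agree by (\ref{eq:generic}).

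\subsection{Main Theorem}

\begin{thm}\label{thm:main}
Let $M\neq0$ be a $(\varphi,\nabla)$-module over $\R^{\bd}$ solvable in $\R_{\log}$, and let $\lambda\in\mathbb{R}$.
\begin{enumerate}
\item[(i)] The filtration $\Sol_\bullet(M)$ jumps only at rational numbers, and $\Sol_\lambda(M)=\bigcap_{\lambda'>\lambda}\Sol_{\lambda'}(M)$.
\item[(ii)] We have $S_{\lambda-\lmax(M)}(\Sol(M))\subset\Sol_\lambda(M)$.
\item[(iii)] If $M$ is PBQ, then the inclusion in {\rm(ii)} is an equality.
\end{enumerate}
\end{thm}

The space $V(M)=(M\otimes\R_{\log})^{\nabla=0}$ is dual to $\Sol(M)=V(M^\vee)$, and its log-growth filtration is defined by $V(M)^\lambda=\Sol_\lambda(M)^\perp$. On taking orthogonal complements, (i) and (iii) become the two parts of \cite[Theorem 7.6]{Ohk2}. For modules over $K[\![t]\!]_0$, they are the two parts of \cite[Conjecture 2.5]{CT2}.

\subsection{Extension of the coefficient field}

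There is a complete discretely valued extension $L/K$ with algebraically closed residue field and with a Frobenius lift extending $\varphi_K$. Indeed, one completes the direct limit of $K$ along $\varphi_K$, and then takes the completed maximal unramified extension. Let $M_L$ denote the extension of $M$ to the bounded Robba ring over $L$.

\begin{lem}[{cf. \cite[Proposition 1.10]{CT}}]\label{lem:bc}
If $M$ is solvable, then $\Sol(M_L)=L\otimes_K\Sol(M)$ and $\Sol_\lambda(M_L)=L\otimes_K\Sol_\lambda(M)$. If moreover $M$ is PBQ, then so is $M_L$.
\end{lem}

\begin{proof}
Let $c_1,\dots,c_m\in L$ be linearly independent over $K$. As $K$ is complete, the norms $|\sum c_ia_i|$ and $\max|a_i|$ on $K^m$ are equivalent. Applying this to each coefficient, we get $|\sum c_if_i|_s\asymp\max|f_i|_s$ for $f_i\in\Sol(M)$ not all zero. So the $\varphi$-equivariant map $L\otimes_K\Sol(M)\to\Sol(M_L)$ is injective, hence bijective by dimension, and it identifies the growth filtrations.

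This argument makes no use of the residue field of $L$. It therefore applies to $\tau^*M_\E$ and the extension $\E_L/\E$, where $\E_L$ is the field $\E$ formed over $L$. Thus $\Sol_0(\tau^*(M_L)_{\E_L})=\E_L\otimes_\E\Sol_0(\tau^*M_\E)$, and the last assertion follows.
\end{proof}

\section{Uniform linear independence}\label{sec:indep}

In this section, we show that functions which satisfy no linear relation over $\R^{\bd}$ cannot come arbitrarily close to satisfying one with suitably normalized coefficients. Since $K$ need not be locally compact, we take limits by means of the Hahn--Banach theorem (\cite{Ing}), in this form: over a complete discretely valued field, any vector outside a closed subspace of an ultrametric normed space is separated from that subspace by a bounded linear form.

\begin{prop}\label{prop:indep}
Let $y$ be a row of $n$ elements of $\R^r_{\log}$ which are linearly independent over $\R^{\bd}$, and let $C\ge1$. There is $\delta>0$ such that
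\[
|yv|_s\ge\delta
\]
for all $s\in(0,r]$ and all columns $v\in(\R^{\Int,r})^n$ with $|v|_r\le C$ and $\ord v\le0$.
\end{prop}

\begin{proof}
Otherwise there are such $s_m$ and $v^{(m)}$, for $m\ge1$, with $|yv^{(m)}|_{s_m}\to0$. Write $y=\sum y_{i,j}t^i\ell^j$ and $v^{(m)}=\sum v^{(m)}_it^i$, with rows $y_{i,j}$ and columns $v_i^{(m)}$ over $K$. Then
\begin{equation}\label{eq:box}
|v_i^{(m)}|\le\min\{1,Ce^{ri}\}.
\end{equation}
The coefficient of $t^a\ell^j$ in $yv^{(m)}$ is
\begin{equation}\label{eq:coeff}
\sum_{i\in\mathbb{Z}}y_{a-i,j}\,v_i^{(m)}.
\end{equation}
This series converges uniformly in $m$, by (\ref{eq:box}) and because $|y_{a-i,j}|e^{ri}\to0$ as $i\to\pm\infty$. Its sum has norm at most $e^{r|a|}r^j|yv^{(m)}|_{s_m}$, so it tends to $0$ as $m\to\infty$.

By (\ref{eq:box}), the integers $\ord v^{(m)}$ lie in $[-r^{-1}\log C,0]$. One value $i_0$ therefore occurs infinitely often, and some coordinate of the sequence $(v_{i_0}^{(m)})_m$ does not tend to $0$. By the Hahn--Banach theorem, there is a bounded linear form $\Lambda$ on the space of bounded sequences in $K$ which kills all null sequences but not this coordinate sequence. Applying $\Lambda$ coordinatewise, put
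\[
v_i=\Lambda\bigl((v_i^{(m)})_m\bigr),\qquad v=\sum_iv_it^i.
\]
Then $v\ne0$. Also $|v_i|\le\|\Lambda\|\min\{1,Ce^{ri}\}$, so $v$ has entries in $\R^{\bd}\cap\R^{r/2}$. By uniform convergence, we may apply $\Lambda$ to (\ref{eq:coeff}) term by term. This gives $\sum_iy_{a-i,j}v_i=0$ for all $a$ and $j$. Hence $yv=0$, contrary to the hypothesis on $y$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:pf}

In this section, we deduce Main Theorem from the following estimate, in which no connection appears, and then prove the estimate.

\begin{prop}\label{prop:growth}
Assume that $k$ is perfect. Let $Q\ne0$ be a $\varphi$-module over $\R^{\bd}$, and let $f:Q\to\R_{\log}$ be an injective $\R^{\bd}$-linear map. Suppose that $\varphi\circ f=c\,f\circ\varphi$, where $c\in K$ and $|c|=q^{-\mu}$. Then
\[
|f|_s\asymp s^{-(\mu+\lmax(Q))}.
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main} assuming Proposition \ref{prop:growth}]
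By Lemma \ref{lem:bc} and (S2), we may take $k$ algebraically closed. Each $\Sol_\lambda(M)$ is stable under $\varphi$, by Lemma \ref{lem:dec} (i) and the formula $\varphi(f)(\mathbf{e})=\varphi(f(\mathbf{e}))A^{-1}$. So, by (S3), every step of either filtration on $\Sol(M)$ has a basis of eigenvectors.

Let $f\in\Sol(M)$ be a $d$-eigenvector of slope $\mu$. Its kernel is stable under $\nabla$ and $\varphi^d$, so $Q_f=M/\ker f$ is a non-zero $(\varphi^d,\nabla)$-module over the field $\R^{\bd}$. Put $\nu(f)=\mu+\lmax(Q_f)\in\mathbb{Q}$. Proposition \ref{prop:growth}, applied with $\varphi^d$, and (S2) give respectively
\begin{align}
f\in\Sol_\lambda(M)&\iff\mu+\lmax(Q_f)\le\lambda,\label{eq:A}\\
f\in S_{\lambda-\lmax(M)}(\Sol(M))&\iff\mu+\lmax(M)\le\lambda.\label{eq:B}
\end{align}

(i) For $\lambda'$ slightly larger than $\lambda$, the space $W=\Sol_{\lambda'}(M)$ does not depend on $\lambda'$. If $W=0$, the filtration vanishes near $\lambda$. Otherwise, let $\nu$ be the maximum of $\nu(f)$ over a basis of eigenvectors of $W$. By (\ref{eq:A}), we have $\nu\le\lambda$ and $W=\Sol_\nu(M)$. Hence $W=\Sol_\lambda(M)$, and $\lambda$ can be a jump only if it equals the rational number $\nu$.

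(ii) By (S2), $\lmax(Q_f)\le\lmax(M)$. Now compare (\ref{eq:A}) and (\ref{eq:B}).

(iii) By the same comparison, it suffices to prove $\lmax(Q_f)=\lmax(M)$. Part (ii) is now proved for every coefficient field and every Frobenius lift. Apply it with $\lambda=0$ to $\tau^*D$, where $D$ is any non-zero quotient of the $(\varphi^d,\nabla)$-module $M_\E$. In view of (\ref{eq:generic}), we obtain
\[
S_{-\lmax(D)}(\Sol(\tau^*D))\subset\Sol_0(\tau^*D)\subset\Sol_0(\tau^*M_\E),
\]
and the left-hand term is the lowest slope part of $D^\vee$, which is non-zero and pure of slope $-\lmax(D)$. Since $M$ is PBQ, the right-hand term has only one slope. So $\lmax(D)$ does not depend on $D$, and we conclude by taking $D=M_\E$ and $D=(Q_f)_\E$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:growth}]
Passing to a power of $\varphi$ preserves the hypothesis, with the same $\mu$ and $\lmax(Q)$. So we may choose a basis $\mathbf{e}$ of $Q$ and matrices $A$, $B$, $B_N$ as in Lemma \ref{lem:basis}. Put $y=f(\mathbf{e})$ and $\nu=\mu+\lmax(Q)$. The entries of $y$ are linearly independent over $\R^{\bd}$, because $f$ is injective. Fix $r\le r_0$ such that $y$ and $B$ have entries in $\R^r_{\log}$. In what follows, $s\in[r/q,r]$ and $N\ge1$.

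The hypothesis reads $\varphi(y)=c\,yA$, that is, $\varphi(y)B=\gamma y$ with $\gamma=cq^{\lmax(Q)}$ of norm $q^{-\nu}$. By iteration, $\varphi^N(y)B_N=\varphi^{N-1}(\gamma)\cdots\varphi(\gamma)\gamma\,y$. Hence
\begin{equation}\label{eq:iterate}
|y|_{s/q^N}=q^{N\nu}\,|\varphi^N(y)B_N|_{s/q^N}.
\end{equation}
Every small radius has the form $\rho=s/q^N$, and then $q^N\rho\in[r/q,r]$. It is therefore enough to bound the last factor in (\ref{eq:iterate}) above and below by positive constants independent of $s$ and $N$.

\medskip
\noindent$\bullet$ The upper bound

Put $C=\max\{1,|B|_r\}$. By Lemma \ref{lem:dec} (i), (\ref{eq:convex}) and $|B|_0\le1$,
\begin{equation}\label{eq:BN}
|B_N|_{s/q^N}\le\prod_{j=1}^N|B|_{s/q^j}\le C^{1/q+\dots+1/q^N}\le C.
\end{equation}
Thus $|\varphi^N(y)B_N|_{s/q^N}\le C|y|_s$, which is bounded for $s\in[r/q,r]$.

\medskip
\noindent$\bullet$ The lower bound

Let $\delta>0$ be given by Proposition \ref{prop:indep} for the row $y$ and the constant $e^rC$. By Lemma \ref{lem:basis}, $B_N$ has a column $b$ with $\ord b\le0$. Its entries lie in $\R^{\Int,r/q^N}$. By Lemma \ref{lem:dec}, and (\ref{eq:BN}) with $s=r$, we can write
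\[
b=\sum_{0\le i<q^N}t^i\varphi^N(b_i),\qquad b_i\in(\R^{\Int,r})^n,\qquad|b_i|_r\le e^rC.
\]
If every $\bar b_i$ had entries in $tk[\![t]\!]$, then so would $\bar b$. Hence $\ord b_i\le0$ for some $i$, and $|yb_i|_s\ge\delta$ for this $i$. By Lemma \ref{lem:dec} (i), applied at the radius $s$,
\[
|\varphi^N(y)B_N|_{s/q^N}\ge|\varphi^N(y)b|_{s/q^N}=\Bigl|\sum_it^i\varphi^N(yb_i)\Bigr|_{s/q^N}=\max_ie^{-is/q^N}|yb_i|_s\ge e^{-r}\delta.\qedhere
\]
\end{proof}

\end{document}
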